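\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{{\rm d}}
\title{Removing Newtonian noise from torsion-balance measurements of $G$ with a self-shielded pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moving air and ground exert gravitational torques on a torsion balance, and a pendulum symmetric enough to reject them normally loses its sensitivity to $G$ as well. Here, we show that this loss can be avoided by placing the source masses inside the pendulum. For any twofold-symmetric core we construct a co-rotating shell of nonnegative density that makes the torque of every exterior mass distribution exactly zero, while an enclosed source keeps most of its signal. We also determine the limits of both geometries. Let $S$ be the signal and $N$ the environmental coupling, each per unit moment of inertia and normalized to a dumbbell. Exterior sources obey $S\lesssim N^\theta$ up to logarithms, with a sharp exponent $\theta>0$. For enclosed sources and well-separated radii, the optimum is $S=(1+N)/2$. A shell with a small opening, or a finite cage of spheres, approaches the exact null and leaves room for a source support. In a laboratory-scale benchmark, 10\% added mass retains 92\% of the dumbbell signal with a nominal coupling $N\le3.2\times10^{-7}$. Fabrication errors then set the floor, which we bound without assuming stationarity, isotropy or a dispersion relation for the atmosphere.
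\end{abstract}

\section{Introduction}
The recommended value of Newton's constant has a relative standard uncertainty of $2.2\times10^{-5}$~\cite{CODATA}. Experiments aiming below $10^{-6}$ must account for the gravity of environmental density fluctuations, known as Newtonian noise (NN)~\cite{Creighton,Harms}.

Mohanta and Shikano~\cite{MS} recently propagated atmospheric NN into a torsion-balance uncertainty budget following the GUM~\cite{GUM}. They obtained transfer functions for a dumbbell and a symmetric cross, and found outdoor pressure backgrounds to lie below present uncertainties. Their analysis leaves two difficulties. First, reducing the pendulum quadrupole by a factor $\epsilon$ reduces the quadrupole signal by the same factor, and the design of intermediate geometries is left open. Second, the estimates use a stationary, isotropic surface density and an assumed relation between frequency and wavenumber. Temperature fluctuations at constant pressure, for example, are not constrained by the pressure spectra they use.

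Existing designs reduce the coupling without removing it. The fourfold balance used at the BIPM and NIST responds to distant masses as the inverse fifth power of distance, but its signal falls in the same way~\cite{Quinn,Schlamminger}. Rotating attractors separate the signal from the environment in frequency~\cite{Gundlach}. Pendulums for equivalence-principle and inverse-square-law tests cancel many multipole moments~\cite{Smith,Steffen}, but they are meant to reject the Newtonian field of the source too.

Hiding a mass distribution behind a surface layer is classical balayage~\cite{Landkof}. The closest earlier work is that of Connes, Damour and Fayet~\cite{CDF}, following Barrett~\cite{Barrett}. They built hollow bodies that act as point masses in every external field, showed that a closed cavity is needed, and proposed open approximations for satellite equivalence-principle tests. A configurable shell that conceals a mass distribution is also discussed in Ref.~\cite{Unblockable}, and actively shielded gradient coils use the magnetic version of the idea~\cite{Mansfield}. We take the cancellation principle from this literature. What we add is its use in a $G$ measurement, with the source in the gap between a core and its shield, and the limits on what any such design can achieve. We are not aware of an earlier treatment of either.

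The paper contributes:
\begin{enumerate}
\item[(i)] a bound on the NN uncertainty for arbitrary three-dimensional density fluctuations;
\item[(ii)] the sharp exponent of the signal--noise trade-off for exterior sources;
\item[(iii)] an explicit pendulum with zero environmental coupling and a finite signal;
\item[(iv)] the optimal trade-off for enclosed sources, in which $S=\epsilon$ is replaced by $S=(1+\epsilon)/2$; and
\item[(v)] open and finite versions of the shield, with bounds on leakage and fabrication errors.
\end{enumerate}
The central claim is that Newtonian gravity imposes no floor on the environmental torque at finite signal. The results are analytical and concern a rigid pendulum turning about a fixed axis. No experiment or simulation is reported.

\section{Measurement model and a distribution-free uncertainty bound}
\subsection{Torque kernel, signal and coupling}
The pendulum is a positive mass distribution $\mu$ that turns about the vertical $z$ axis. Except when treating fabrication errors, we assume it is invariant under a half-turn about this axis, as the dumbbell, plate and cross are. With $y_\perp$ the distance from the axis and $\varphi$ the azimuth, its moment of inertia and quadrupole amplitude are
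\begin{equation}
I=\int y_\perp^2\,\dd\mu,\qquad Q=\Bigl|\int y_\perp^2e^{2i\varphi}\,\dd\mu\Bigr|\le I .
\end{equation}
A unit mass at $\bx$, with polar angles $(\vartheta,\varphi)$, exerts the torque $GK(\bx)$, where
\begin{equation}
K(\bx)=-\frac{\partial}{\partial\varphi}\int\frac{\dd\mu(\by)}{|\bx-\by|}.
\label{eq:K}
\end{equation}
Axisymmetric parts, such as a frame or an axial rod, add to $I$ but contribute nothing to $K$.

The source consists of two equal spheres of total mass $M_{\rm src}$, centred at $\bx_s$ and at its image under the half-turn, with $|\bx_s|=r$. The measurement equation is $\hat G=\hat\tau/C_G$ with $C_G=M_{\rm src}K(\bx_s)$. The environment occupies $|\bx|\ge R$, outside both pendulum and source. We define the \emph{signal factor} and the \emph{coupling factor} by
\begin{equation}
S=\frac{2r^3|K(\bx_s)|}{3I},\qquad
N(R)=\sup_{|\bx|\ge R}\frac{2|\bx|^3|K(\bx)|}{3I}.
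\label{eq:SN}
\end{equation}
A short dumbbell has $K=\tfrac32I\sin^2\vartheta\sin2\varphi/|\bx|^3$, so that $S=N=1$ at the best source position.

\subsection{Propagation without a field model}
Let $\hat\tau=\int w(t)\tau(t)\,\dd t$ be a linear estimator, normalized to return the signal amplitude $GC_G$, and put $\|w\|_1=\int|w|\,\dd t$. A simple mean or a square-wave demodulation has $\|w\|_1=1$. We assume only that the root-mean-square (rms) of the unmodelled density $\delta\rho(\bx,t)$ never exceeds a function $s(\bx)$.

Whatever the pendulum angle, Eq.~\eqref{eq:SN} bounds the environmental torque by $\tfrac32GIN\int|\delta\rho|\,|\bx|^{-3}\dd^3x$. The rms of an integral is at most the integral of the rms (Minkowski's inequality). Dividing by the signal $\tfrac32GM_{\rm src}IS/r^3$ therefore bounds the relative rms error of $\hat G$:
\begin{equation}
u_{r,\rm env}(G)\le\|w\|_1\,\frac{N(R)}{S}\,\frac{r^3\Lambda}{M_{\rm src}},\qquad
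\Lambda=\int_{|\bx|\ge R}\frac{s(\bx)}{|\bx|^3}\,\dd^3x .
\label{eq:ur}
\end{equation}
This includes bias, drift and fluctuations synchronous with the source, and can be entered as a Type-B bound. The pendulum appears only through $N/S$.

At fixed pendulum angle, the same argument gives
\begin{equation}
u_{\rm env}(\hat\tau)\le G\|w\|_1\int s\,|K|\,\dd^3x .
\label{eq:usharp}
\end{equation}
Equality holds for $\delta\rho=\pm s\,{\rm sgn}K\,{\rm sgn}\,w$, so Eq.~\eqref{eq:usharp} cannot be improved without information on correlations.

\section{From multipole moments to torque}
Write $K=\sum_\ell K_\ell$, where $K_\ell$ has spherical-harmonic degree $\ell$. Appendix~\ref{app:multi} shows that
\begin{align}
|K_\ell(\bx)|&\le\ell(\ell-1)\,I\,a^{\ell-2}/|\bx|^{\ell+1}
&&\text{if the mass lies in }|\by|\le a<|\bx|,\label{eq:ext}\\
|K_\ell(\bx)|&\le\ell(\ell-1)\,I\,|\bx|^{\ell}/b^{\ell+3}
&&\text{if the mass lies in }|\by|\ge b>|\bx|.\label{eq:int}
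\end{align}
In the first case the leading term is $K_2=\tfrac32Q\sin^2\vartheta\sin2(\varphi-\varphi_0)/|\bx|^3$ for some $\varphi_0$. Letting $|\bx|\to\infty$ gives
\begin{equation}
N\ge Q/I .
\label{eq:NQ}
\end{equation}
The ratio $Q/I$ plays the role of the residual quadrupole fraction $\epsilon$ of Ref.~\cite{MS}. Tails of the series are described by
\begin{equation}
F_L(t)=\sum_{\ell\ge L}\ell(\ell-1)t^{\ell-2}\le\frac{L(L-1)\,t^{L-2}}{(1-t)^3},
\label{eq:F}
\end{equation}
with equality for $L=2$.

We call a pendulum \emph{compensated through degree $L$} if all its moments with $\ell\le L$ and azimuthal order $m\ne0$ vanish. If it lies within radius $b$, Eq.~\eqref{eq:ext} then gives
\begin{equation}
N(R)\le\tfrac23F_{L+1}(b/R).
\label{eq:NL}
\end{equation}

\paragraph{Relation to the baseline factor.}
For a surface-density mode of wavenumber $k$ on a plane at distance $z_0$, Ref.~\cite{MS} writes the direction-averaged squared torque as $(2\pi GMa)^2e^{-2kz_0}A\,|\delta\Sigma|^2$. Here $M$ and $a$ are the total mass and half-length of the reference dumbbell. For an arbitrary pendulum (Appendix~\ref{app:multi}),
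\begin{equation}
A(k)=\frac{2}{(Mak)^2}\sum_{m\ge1}m^2\Bigl|\int e^{-kz}J_m(ky_\perp)e^{im\varphi}\,\dd\mu\Bigr|^2 .
\label{eq:A}
\end{equation}
Compensation through degree $L$ gives $A=\mathcal O(k^{2L})$. The dumbbell and cross are the cases $L=1$ and $L=3$.

\section{The trade-off for exterior source masses}
\label{sec:exterior}
In the conventional geometry the whole pendulum lies within a radius $a<r<R$. Equations~\eqref{eq:ext} and \eqref{eq:NQ} give
\begin{equation}
S\le N+\tfrac23F_3(a/r),
\label{eq:linear}
\end{equation}
which for $a\ll r$ is the proportional loss noted in Ref.~\cite{MS}.

Higher multipoles soften this loss but cannot remove it. Every pendulum in this geometry with $0<N=N(R)\le1$ satisfies
\begin{equation}
S\le C\Bigl(3+\frac{\ln(1/N)}{\ln(R/a)}\Bigr)^{2}N^{\theta},\qquad
\theta=\frac{\ln(r/a)}{\ln(R/a)},
\label{eq:holder}
\end{equation}
where $C=(1-r/R)^{-1}+(1-a/r)^{-3}$. The exponent is sharp. Rings of $n$ equal masses have $N\to0$ as $n\to\infty$, with $S\ge cN^\theta/\ln^2(1/N)$ and $c>0$ independent of $n$.

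Both statements are proved in Appendix~\ref{app:exterior}. The upper bound is a version of the three-spheres inequality for harmonic functions~\cite{Korevaar}. It shows that no mass distribution within radius $a$ improves on simple $n$-fold symmetry by more than logarithmic factors as $N\to0$.

\section{The self-shielded pendulum}
\subsection{Exact cancellation of the environmental torque}
Take any core $\mu_c$ within radius $a$, with kernel $K^c$, inertia $I_c$ and quadrupole $Q_c$. Choose $b>r>a$. For a unit vector $\omega$, define
\begin{equation}
\sigma(\omega)=b\int\frac{b^2-|\by|^2}{|b\omega-\by|^3}\,\dd\mu_c(\by).
\label{eq:sigma}
\end{equation}
The shield is a layer on the sphere of radius $b$, rigidly joined to the core along the axis, with mass element
\begin{equation}
\dd\mu_{\rm sh}=\Bigl[\max_{\varphi'}\sigma(\vartheta,\varphi')-\sigma(\vartheta,\varphi)\Bigr]\frac{\dd\Omega}{4\pi}\ \ge0 .
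\label{eq:shell}
\end{equation}
The second term has the exterior potential of the core with the opposite sign. The first makes the density nonnegative and, being axisymmetric, produces no torque. Core and shield together therefore satisfy
\begin{equation}
K(\bx)=0\qquad\text{for all }|\bx|>b .
\label{eq:null}
\end{equation}
Hence $N=0$ and $A(k)\equiv0$. Air, ground, water and people exert no torque, whatever their motion. This holds at every pendulum angle, so the environmental stiffness that affects time-of-swing measurements also vanishes.

The shield is light when $b\gg a$. Its mass and inertia obey
\begin{equation}
M_{\rm sh}b^2\le\tfrac52Q_c+I_cH(a/b),\qquad
I_{\rm sh}\le2Q_c+I_cH(a/b),
\label{eq:cost}
\end{equation}
where $H(t)=\sum_{\ell\ge3}(2\ell+1)\ell(\ell-1)t^{\ell-2}=\mathcal O(t)$. Equations~\eqref{eq:null} and \eqref{eq:cost} are derived in Appendix~\ref{app:shell}.

\subsection{Signal of an enclosed source}
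Let $\bx_s^*=b^2\bx_s/r^2$ be the image of the source point in the sphere. For $|\by|=b$ we have $|\bx_s^*-\by|=(b/r)|\bx_s-\by|$. The kernel of \emph{any} layer on the sphere therefore equals, at $\bx_s$, the factor $b/r$ times its value at $\bx_s^*$. Applying this to $K-K^c$ gives
\begin{equation}
K(\bx_s)=K^c(\bx_s)-\frac brK^c(\bx_s^*)+\frac brK(\bx_s^*).
\label{eq:kelvin}
\end{equation}
For the exact shield the last term is zero, and
\begin{equation}
K(\bx_s)=\sum_{\ell\ge2}\Bigl[1-(r/b)^{2\ell+1}\Bigr]K^c_\ell(\bx_s).
\label{eq:signal}
\end{equation}
The quadrupole signal is reduced only by the fraction $(r/b)^5$.

Equation~\eqref{eq:kelvin} also helps with calibration. For an imperfect layer on the sphere, the last term contributes at most $(r/b)^5N(b^2/r)$ to $S$, and it can be measured with an exterior test mass. The coefficient $C_G$ then follows from the source, the core and the radius $b$, without a map of the shield density.

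\paragraph{Enclosure is necessary for an exact null.}
The kernel is harmonic, and hence real analytic, away from the pendulum. If it vanishes for $|\bx|>R$, it vanishes at every point connected to that region by a path avoiding the pendulum. Exact immunity with a nonzero signal thus requires the source to lie in a closed cavity. This parallels the obstruction found in Ref.~\cite{CDF}. Section~\ref{sec:real} quantifies the effect of opening the cavity.

\subsection{The optimal trade-off}
Consider all pendulums, of any overall size, whose non-axisymmetric mass avoids the gap $a<|\by|<b$. Let $S_{\max}(\epsilon)$ be the supremum of $S$ over these pendulums and over source directions, subject to $N\le\epsilon$ everywhere beyond the pendulum's outer radius. For $0\le\epsilon\le1$,
\begin{equation}
\boxed{\ \Bigl|S_{\max}(\epsilon)-\frac{1+\epsilon}{2}\Bigr|\le\Delta\ },\qquad
\Delta=\tfrac23\max\bigl\{F_3(a/r),\,(r/b)^5F_2(r/b)\bigr\}.
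\label{eq:opt}
\end{equation}
The proof is in Appendix~\ref{app:opt}. The correction $\Delta$ tends to zero for $a\ll r\ll b$. In that limit, complete immunity costs exactly a factor of two in signal per unit inertia, whereas by Eq.~\eqref{eq:linear} it costs the whole signal in the conventional geometry.

The factor of two arises because cancelling a core quadrupole $Q_c$ takes at least $Q_c$ of additional inertia. A single shell around a dumbbell gives $S\to1/3$. The optimum $1/2$ is approached by first cancelling the quadrupole with a perpendicular outer dumbbell, and then removing the higher moments with a larger shell.

\section{Open shields and fabrication errors}
\label{sec:real}
\subsection{A shell with a polar opening}
A shaft carrying the source masses can enter through the lower pole. Removing a polar cap of inertia $I_{\rm cap}$ from an exact shield leaves, by Eq.~\eqref{eq:ext},
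\begin{equation}
N(R)\le\frac{2I_{\rm cap}}{3I}\,F_2(b/R).
\label{eq:cap}
\end{equation}
The leakage is small because the shield density and the lever arm both vanish at the pole. For a dumbbell core and an opening of half-angle $\alpha$, $I_{\rm cap}=\mathcal O(\alpha^6)$ (Appendix~\ref{app:bench}).

\subsection{A finite cage of spheres}
The shell can be replaced by weighed spheres on an axisymmetric frame. Fix $L\ge2$, and let $\sigma^{(L)}$ be the part of $\sigma$ of degree at most $L$. Let $\cos\vartheta_i$ be the $L+1$ Gauss--Legendre nodes, with weights $W_i$ normalized to unit sum, and let $\varphi_j=\pi j/(L+1)$ for $0\le j\le2L+1$. At radius $b$ and direction $(\vartheta_i,\varphi_j)$, place the mass
\begin{equation}
\mu_{ij}=\frac{W_i}{2L+2}\Bigl[\max_{j'}\sigma^{(L)}(\vartheta_i,\varphi_{j'})-\sigma^{(L)}(\vartheta_i,\varphi_j)\Bigr]\ge0 .
\label{eq:cage}
\end{equation}
Appendix~\ref{app:shell} shows that this pendulum is compensated through degree $L$, and that the spheres obey the bounds~\eqref{eq:cost} for every $L$. Its coupling decreases exponentially with $L$ by Eq.~\eqref{eq:NL}, and its signal converges to Eq.~\eqref{eq:signal} by Eq.~\eqref{eq:kelvin}.

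A target coupling $N$ thus needs $\mathcal O(\ln^2(1/N))$ spheres, with bounded total mass and inertia. No sphere centre lies within the angle $\pi/(2L+3)$ of a pole, by Bruns' bound on Legendre zeros~\cite[Theorem 6.21.2]{Szego}, which leaves a passage for the shaft.

\paragraph{A ten-sphere pendulum.}
At low order far fewer spheres suffice. Take a dumbbell of total mass $M$ at $\pm a$ on the $x$ axis. Add eight equal spheres of total mass $M_1$ at axial distance $d>a$, heights $\pm h$ and azimuths $\pm\pi/2\pm\chi$.

Reflection symmetry leaves three moments with $m\neq0$ through degree five. They are the integrals of $y_\perp^2\cos2\varphi$, $y_\perp^2(6z^2-y_\perp^2)\cos2\varphi$ and $y_\perp^4\cos4\varphi$. With $q=\cos2\chi$, they vanish when
\begin{equation}
M_1=\frac{Ma^2}{qd^2},\qquad 6h^2=d^2-a^2,\qquad 2q^2+\frac{a^2}{d^2}\,q-1=0 .
\label{eq:ten}
\end{equation}
For $d=5a$ this gives $h=2a$, $q=0.6972$, $\chi=22.90^\circ$ and $M_1=0.0574M$. The baseline factor is $A\simeq0.45(ka)^{10}$, four powers of $k$ beyond the cross, and an enclosed source still couples to the dumbbell quadrupole.

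\subsection{Fabrication tolerance}
\label{sec:tol}
Suppose that each mass element has a relative mass error of at most $\eta$ and a displacement of at most $\eta|\by|$. The errors need not be symmetric. Displacements, including static tilt, are referred to the actual suspension axis, which passes through the centre of mass. For a pendulum within radius $b$ and $R>(1+\eta)b$, the product $IN$ increases by at most
\begin{equation}
\tfrac23\,\eta J\sum_{\ell\ge2}\ell(\ell+1)(1+\eta)^\ell(b/R)^{\ell-2},\qquad J=\int|\by|^2\,\dd\mu .
\label{eq:tol}
\end{equation}
The signal changes by $\mathcal O(\eta)$, since the source is a finite distance from the pendulum. Appendix~\ref{app:tol} derives Eq.~\eqref{eq:tol} and a lower bound for exterior sources. At fixed radii and small $\eta$, the worst case over admissible errors satisfies
\begin{equation}
\frac NS\le C'\eta\quad\text{(self-shielded)},\qquad
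\frac NS\ge\frac{c'\,\eta^{1-\theta}}{\ln^2(1/\eta)}\quad\text{(every exterior-source design)},
\label{eq:separation}
\end{equation}
with positive constants independent of $\eta$. The first bound holds for the closed shell and for a cage with $L$ a sufficiently large multiple of $\ln(1/\eta)$. As fabrication improves, the advantage of enclosure therefore grows without bound.

\section{How much is gained at laboratory scale?}
We use the dumbbell of Ref.~\cite{MS} as the core, with $M=1.06$~kg and $a=5$~cm. The sources are two 10~kg tungsten spheres at $r=15$~cm. They give a signal gradient of $6.1\times10^{-7}\,{\rm s}^{-2}$, within the range considered there. We take $b=25$~cm, $\alpha=0.1$ (a 5~cm opening) and $R=1$~m. The shield has a mass of 109~g, equivalent to an aluminium layer at most 0.16~mm thick. Table~\ref{tab} compares the designs, and Appendix~\ref{app:bench} gives the calculations.

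\begin{table}[ht]
\centering\small
\caption{Nominal performance for the same core mass, core radius and source. Torques are relative to the dumbbell, and frames are excluded. The last value of $N$ is an upper bound; the others are from the leading nonvanishing degree.}
\label{tab}
\begin{tabular}{llccccc}
\toprule
Pendulum & Source & Mass$/M$ & $I/I_c$ & Torque & $S$ & $N(1\,{\rm m})$\\
\midrule
Dumbbell & exterior & 1 & 1 & 1 & 1.03 & 1.0\\
Cross & exterior & 1 & 1 & 0.166 & 0.171 & $3.6\times10^{-3}$\\
Sixfold ring & exterior & 1 & 1 & 0.023 & 0.024 & $1.1\times10^{-5}$\\
Eightfold ring & exterior & 1 & 1 & 0.0030 & 0.0030 & $3.3\times10^{-8}$\\
Ten spheres & enclosed & 1.06 & 2.43 & 0.944 & 0.398 & $3\times10^{-3}$\\
Shell with opening & enclosed & 1.10 & 3.09 & 0.924 & 0.307 & $\le3.2\times10^{-7}$\\
\bottomrule
\end{tabular}
\end{table}

The open shell gives about 300 times the torque of the first ring with a comparably small coupling. It also beats every exterior-source pendulum with these radii: Eq.~\eqref{eq:minsum} shows that $N\le3.2\times10^{-7}$ forces $S<0.11$ in that geometry. A conventional pendulum can recover signal by moving its masses closer to the source, at the price of greater sensitivity to their separation.

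For the atmosphere, take $s=4\times10^{-3}\,{\rm kg\,m^{-3}}$ between 1~m and 10~km, which corresponds to about 1~K at constant pressure. Take $\|w\|_1=1$ and allow arbitrary correlations. For the dumbbell, Eq.~\eqref{eq:usharp} gives an attainable worst case of $8Gs\ln10^4=2.0\times10^{-11}\,{\rm s}^{-2}$ at quadrupole order, or $3.2\times10^{-5}$ of the signal. This is an adversarial field and not a prediction of typical noise.

For the open shell, $r^3\Lambda/M_{\rm src}=7.8\times10^{-5}$, and Eqs.~\eqref{eq:ur}, \eqref{eq:cap} and \eqref{eq:tol} give, to first order in $\eta$,
\begin{equation}
u_{r,\rm env}(G)\le1\times10^{-10}+2.2\times10^{-3}\,\eta .
\label{eq:final}
\end{equation}
A tolerance $\eta=10^{-4}$ keeps the error below $2.3\times10^{-7}$ for every such atmosphere, with no averaging and no environmental sensors.

At this tolerance, fabrication dominates the budget. The quadrupole term of Eq.~\eqref{eq:tol} contributes $4\eta J/(IS)$ to the bound on $N/S$. This is $15\eta$ for the shell, $23\eta$ for the cross and $170\eta$ for the sixfold ring. Against widely distributed air the shell and the cross then have similar floors. The practical gains over the cross are a 5.6 times larger torque and the removal of its intrinsic coupling to nearby masses.

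\section{Experimental design implications}
\begin{itemize}
\item \emph{Vacuum.} Air inside the shield is not rejected, so the sources must share the pendulum's vacuum. For an open shield, $R$ must be the radius at which the fluctuating medium begins.
\item \emph{Choice of shield.} A mass tolerance of $10^{-4}$ is more plausible for weighed spheres than for a foil. In the benchmark, a cage with $L=17$ has nominal $N<1.2\times10^{-7}$ by Eq.~\eqref{eq:NL}. Any frame adds to $I$ and $J$ and must be included.
\item \emph{Verification.} Moving an exterior mass around the apparatus measures the residual kernel and allows its lowest moments to be trimmed.
\item \emph{Other systematics.} The radius $b$ enters $C_G$, with a relative sensitivity of about 0.4 in the benchmark. The cancellation of dimensional errors offered by a flat plate~\cite{Gundlach} is lost. Elastic modes, swing, electrostatics and fibre noise are not analysed here.
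\end{itemize}

\section{Conclusion}
The conflict between signal and NN rejection in a torsion balance depends on where the source is placed. For exterior sources it follows a power law with the sharp exponent $\ln(r/a)/\ln(R/a)$. For enclosed sources, a passive shell of nonnegative density removes the environmental torque exactly. With well-separated radii, the best signal per unit inertia is then half that of a dumbbell. Open shells and finite cages retain this behaviour with explicit leakage bounds. The NN entry in the uncertainty budget then depends only on fabrication errors, the designed leakage and an rms bound on the surrounding density.

\appendix
\section{Multipole bounds and the baseline factor}
\label{app:multi}
Fix $\mathbf e=\bx/|\bx|$ and put $h_\ell(\by)=|\by|^\ell P_\ell(\mathbf e\cdot\by/|\by|)$. Laplace's integral for $P_\ell$ reads
\begin{equation}
h_\ell(\by)=\frac1{2\pi}\int_0^{2\pi}(\boldsymbol\zeta_\psi\cdot\by)^\ell\,\dd\psi,\qquad
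\boldsymbol\zeta_\psi=\mathbf e+i(\mathbf e_1\cos\psi+\mathbf e_2\sin\psi),
\end{equation}
where $\mathbf e,\mathbf e_1,\mathbf e_2$ are orthonormal. For real $\mathbf v$ we have $|\boldsymbol\zeta_\psi\cdot\mathbf v|\le|\mathbf v|$. First and second derivatives of $h_\ell$ along unit vectors are therefore bounded by $\ell|\by|^{\ell-1}$ and $\ell(\ell-1)|\by|^{\ell-2}$.

Rotating $\bx$ is equivalent to rotating $\by$ in the opposite sense, so for $|\by|<|\bx|$,
\begin{equation}
K_\ell(\bx)=|\bx|^{-\ell-1}\int g_\ell\,\dd\mu,\qquad
g_\ell(\by)=(\hat{\mathbf z}\times\by)\cdot\nabla h_\ell(\by).
\label{eq:g}
\end{equation}
Let $\by'$ be the half-turn image of $\by$. The segment joining them has length $2y_\perp$ and stays within radius $|\by|$. Hence
\begin{equation}
\tfrac12|g_\ell(\by)+g_\ell(\by')|
=\tfrac12\bigl|(\hat{\mathbf z}\times\by)\cdot[\nabla h_\ell(\by)-\nabla h_\ell(\by')]\bigr|
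\le\ell(\ell-1)y_\perp^2|\by|^{\ell-2}.
\end{equation}
Integration gives Eq.~\eqref{eq:ext}. For $|\by|>|\bx|$, the factor $|\bx|^{-\ell-1}$ is replaced by $|\bx|^\ell|\by|^{-2\ell-1}$ inside the integral, which gives Eq.~\eqref{eq:int}. The form of $K_2$ follows from $P_2(u)=(3u^2-1)/2$, because half-turn symmetry removes odd $m$.

For Eq.~\eqref{eq:F}, use $(L+i)(L+i-1)\le L(L-1)(i+1)(i+2)/2$ and sum over $i\ge0$.

A surface mode below the pendulum has potential $-(2\pi G/k)\,\delta\Sigma\,e^{-k(z_0+z)}e^{i\mathbf k\cdot\by}$. Insert $e^{i\mathbf k\cdot\by}=\sum_mi^mJ_m(ky_\perp)e^{im(\varphi-\varphi_k)}$, differentiate in $\varphi$ and integrate over $\mu$. Parseval's identity in $\varphi_k$ then gives Eq.~\eqref{eq:A}. The coefficient of $k^\ell$ in each integrand is a homogeneous harmonic polynomial of degree $\ell$ and order $m$. Compensation through degree $L$ therefore makes each integral $\mathcal O(k^{L+1})$.

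\section{The exterior-source law and its sharpness}
\label{app:exterior}
Angle brackets denote averages over the unit sphere. We have $K_\ell(R\omega)=(2\ell+1)\langle P_\ell(\omega\cdot\omega')K(R\omega')\rangle$ and $\langle P_\ell^2\rangle=1/(2\ell+1)$. The Cauchy--Schwarz inequality gives $|K_\ell(R\omega)|\le\sqrt{2\ell+1}\,\tfrac32IN/R^3$. Scale this to radius $r$, combine it with Eq.~\eqref{eq:ext}, and put $j=\ell-2$:
\begin{equation}
S\le\sum_{j\ge0}\min\Bigl\{\sqrt{2j+5}\,N(R/r)^j,\ \tfrac23(j+1)(j+2)(a/r)^j\Bigr\}.
\label{eq:minsum}
\end{equation}
Let $j_*=\ln(1/N)/\ln(R/a)$, so that $N(R/r)^{j_*}=(a/r)^{j_*}=N^\theta$. The terms with $j\le j_*$ sum to at most $\sqrt{2j_*+5}\,N^\theta/(1-r/R)$. By Eq.~\eqref{eq:F}, the rest sum to at most $\tfrac23(j_*+3)^2N^\theta/(1-a/r)^3$. This proves Eq.~\eqref{eq:holder}.

For sharpness, place an even number $n$ of equal masses on a regular polygon of radius $a$ in the plane $z=0$. We use
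\begin{equation}
P_\ell(\cos\psi)=\sum_{p=0}^\ell c_pc_{\ell-p}e^{i(\ell-2p)\psi},\qquad c_p=4^{-p}\binom{2p}{p}.
\end{equation}
On the equatorial circle of radius $r$, the coefficient of $\sin n\varphi$ in $2r^3K/(3I)$ is then
\begin{equation}
\tfrac43\,n\sum_{p\ge0}c_pc_{n+p}(a/r)^{n-2+2p}.
\label{eq:ring}
\end{equation}
The maximum modulus of a periodic function is at least half of any sine coefficient, and $c_n\ge1/(2\sqrt n)$. At the best azimuth, therefore, $S\ge\tfrac13\sqrt n\,(a/r)^{n-2}$.

The ring is compensated through degree $n-1$, so $N\le\tfrac23n^2(a/R)^{n-2}(1-a/R)^{-3}$. Thus $N^\theta=\mathcal O\bigl(n^2(a/r)^{n-2}\bigr)$ and $n=\mathcal O(\ln(1/N))$. Together these give $S\ge cN^\theta/\ln^2(1/N)$ for large $n$.

\section{Moments and cost of the shell and the cage}
\label{app:shell}
\paragraph{Shell.}
Expanding the Poisson kernel in Eq.~\eqref{eq:sigma} gives
\begin{equation}
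\sigma=\sum_{\ell\ge0}\sigma_\ell,\qquad
\sigma_\ell(\omega)=(2\ell+1)\int(|\by|/b)^\ell P_\ell(\omega\cdot\by/|\by|)\,\dd\mu_c .
\end{equation}
Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$. The reproducing property of $P_\ell$ gives
\begin{equation}
\langle\sigma_{\ell'}(\omega)Y(b\omega)\rangle=\delta_{\ell\ell'}\int Y\,\dd\mu_c .
\label{eq:repro}
\end{equation}
If $Y$ has order $m\ne0$, it integrates to zero against any function of $\vartheta$ alone. Hence $\int Y\,\dd\mu_{\rm sh}=-\int Y\,\dd\mu_c$. All moments with $m\ne0$ cancel, and the multipole series converges for $|\bx|>b$. This proves Eq.~\eqref{eq:null}.

For the cost, let $D(f)=\max_\varphi f-\operatorname{mean}_\varphi f$, which is subadditive. The azimuthal mean of the shield density is $D(\sigma)$. The terms $\sigma_0$ and $\sigma_1$ are axisymmetric, and $D(\sigma_2)=\tfrac{15}4Q_c\sin^2\vartheta/b^2$.

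For $\ell\ge3$ we have $\partial_\varphi\sigma_\ell=-(2\ell+1)bK^c_\ell(b\omega)$. Each $\sigma_\ell$ has period $\pi$, so the mean azimuthal distance from a maximum is at most $\pi/4<1$. Thus $D(\sigma_\ell)\le\max_\varphi|\partial_\varphi\sigma_\ell|$, and Eq.~\eqref{eq:ext} gives
\begin{equation}
b^2D(\sigma)\le\tfrac{15}4Q_c\sin^2\vartheta+I_cH(a/b).
\label{eq:D}
\end{equation}
Averaging with weights $1$ and $\sin^2\vartheta$, using $\langle\sin^2\vartheta\rangle=2/3$ and $\langle\sin^4\vartheta\rangle=8/15$, proves Eq.~\eqref{eq:cost}.

If $\sigma$ is replaced by $\sum_{\ell\ge3}\sigma_\ell$ in Eq.~\eqref{eq:shell}, the same argument gives a shell that cancels every degree except $\ell=2$. Its inertia is at most $I_cH(a/b)$.

\paragraph{Cage.}
The $2L+2$ azimuths average $e^{im\varphi}$ exactly for $|m|\le2L+1$. The Gauss rule is exact for polynomials in $\cos\vartheta$ through degree $2L+1$. The product rule is therefore exact for $\sigma^{(L)}Y$ when $Y$ has degree at most $L$.

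For such $Y$ with $m\ne0$, the first term of Eq.~\eqref{eq:cage} sums to zero on each ring. The second gives $-\int Y\,\dd\mu_c$ by Eq.~\eqref{eq:repro}. This is compensation through degree $L$. The grid also preserves the half-turn symmetry.

The mass of ring $i$ is at most $W_iD(\sigma^{(L)})(\vartheta_i)$, and $D(\sigma^{(L)})$ obeys Eq.~\eqref{eq:D}. For $L\ge2$ the Gauss rule integrates $\sin^2\vartheta$ and $\sin^4\vartheta$ exactly, so Eq.~\eqref{eq:cost} holds for the cage.

\section{Derivation of the optimal trade-off}
\label{app:opt}
Split the non-axisymmetric mass into a core within radius $a$ and an outer part beyond radius $b$, with inertias $I_c+I_o\le I$. Apply Eq.~\eqref{eq:ext} to the core for $\ell\ge3$, and Eq.~\eqref{eq:int} to the outer part:
\begin{equation}
\frac{2r^3}{3I}\bigl|K(\bx_s)-K_2^c(\bx_s)\bigr|
\le\frac23\Bigl[\frac{I_c}IF_3(a/r)+\frac{I_o}I(r/b)^5F_2(r/b)\Bigr]\le\Delta .
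\label{eq:Delta}
\end{equation}

\paragraph{Upper bound.}
Equation~\eqref{eq:Delta} gives $S\le Q_c/I+\Delta$. The outer quadrupole amplitude is at most $I_o\le I-I_c\le I-Q_c$. The total amplitude therefore satisfies $Q\ge2Q_c-I$. With Eq.~\eqref{eq:NQ} this yields $Q_c/I\le(1+N)/2$, and so $S\le(1+\epsilon)/2+\Delta$.

\paragraph{Attainment.}
Take a core dumbbell at $\pm a$ on the $x$ axis. Add a dumbbell at $\pm b$ on the $y$ axis with inertia $I_1=I_c(1-\epsilon)/(1+\epsilon)$. Surround both with the shell of Appendix~\ref{app:shell} that cancels all degrees $\ell\ge3$, at a radius $b'>b$.

Outside this shell $K$ is a pure quadrupole with $Q=I_c-I_1=\epsilon(I_c+I_1)$, so $N\le\epsilon$. The total inertia is at most $(I_c+I_1)[1+H(b/b')]$. For an equatorial source at $\varphi=\pi/4$, Eq.~\eqref{eq:Delta} gives
\begin{equation}
S\ge\frac{I_c}{I}-\Delta\ge\frac{1+\epsilon}{2[1+H(b/b')]}-\Delta .
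\end{equation}
Letting $b'\to\infty$ completes the proof of Eq.~\eqref{eq:opt}.

\section{Tolerance bounds}
\label{app:tol}
The term $K_1$ vanishes because the centre of mass lies on the axis. For $\ell\ge2$, the derivative bounds of Appendix~\ref{app:multi} give $|g_\ell|\le\ell|\by|^\ell$ and $|\nabla g_\ell|\le\ell^2|\by|^{\ell-1}$. The contribution of one mass element to the integral in Eq.~\eqref{eq:g} therefore changes by at most
\begin{equation}
\eta\bigl[\ell(1+\eta)^\ell+\ell^2(1+\eta)^{\ell-1}\bigr]|\by|^\ell\,\dd\mu
\le\eta\,\ell(\ell+1)(1+\eta)^\ell b^{\ell-2}|\by|^2\,\dd\mu .
\end{equation}
Summing gives Eq.~\eqref{eq:tol}. Since $J\le b^2\int\dd\mu$ is bounded uniformly in $L$, the first part of Eq.~\eqref{eq:separation} follows for any core with a nonzero signal~\eqref{eq:signal}.

For an exterior-source pendulum, consider the admissible errors $\dd\mu\to(1\pm\eta f)\,\dd\mu$ with $f=\cos2\varphi$ or $\sin2\varphi$. They preserve the half-turn symmetry. Since $\cos^22\varphi+\sin^22\varphi=1$, one choice of $f$ has $|\int y_\perp^2e^{2i\varphi}f\,\dd\mu|\ge I/2$. One choice of sign then gives $Q\ge\eta I/2$. The new inertia is at most $(1+\eta)I$, so Eq.~\eqref{eq:NQ} gives $N\ge\eta/4$ for $\eta\le1$.

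If $N\le1$, Eq.~\eqref{eq:holder} gives $N/S\ge N^{1-\theta}/[C(j_*+3)^2]$, and this lower bound increases with $N$. If $N>1$, then $N/S\ge3/[2F_2(a/r)]$ by Eq.~\eqref{eq:ext}. The second part of Eq.~\eqref{eq:separation} follows.

\section{Benchmark values of Table~\ref{tab}}
\label{app:bench}
We use units $M=a=1$, so that $I_c=1$, $r=3$, $b=5$ and $R=20$.

\paragraph{Signals.}
For point masses $\mu_j$ and an equatorial source,
\begin{equation}
K(\bx_s)=\sum_j\frac{\mu_j\,r\,y_{\perp j}\sin(\varphi-\varphi_j)}{|\bx_s-\by_j|^3}.
\end{equation}
At $\varphi=\pi/4$ the dumbbell gives $0.05705$. The eight spheres of Eq.~\eqref{eq:ten} add $-0.00320$, and the total inertia is $1+1/q=2.434$. The image term of the shell in Eq.~\eqref{eq:kelvin} adds $-0.00434$. The ring signals, at $\varphi=\pi/(2n)$, follow from Eq.~\eqref{eq:ring}; higher azimuthal harmonics do not affect the digits shown. The leading ring couplings are $\tfrac43nc_nR^{2-n}$.

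\paragraph{Shell.}
With $t=a/b=0.2$ and $u=\sin\vartheta\cos\varphi$,
\begin{equation}
\sigma=\tfrac12(1-t^2)\bigl[(1+t^2-2tu)^{-3/2}+(1+t^2+2tu)^{-3/2}\bigr].
\label{eq:sigmadb}
\end{equation}
This increases with $|u|$, so its azimuthal maximum is at $u=\sin\vartheta$. Averaging its Legendre series gives
\begin{equation}
M_{\rm sh}=\tfrac52t^2+\tfrac{15}8t^4+\dots=0.103,\qquad
I_{\rm sh}=2+\tfrac94t^2+\dots=2.09 .
\end{equation}
Hence $J/I=1.157$, and Eq.~\eqref{eq:tol} adds at most $8.5\eta$ to $N$ at first order.

Equation~\eqref{eq:sigmadb} is a series in $u^2$ with positive coefficients, and $1-\cos^{2p}\varphi\le p\sin^2\varphi$. For $\sin\vartheta\le0.1$, the bracket in Eq.~\eqref{eq:shell} is therefore at most
\begin{equation}
1.005\,(1-t^2)(1+t^2)^{-7/2}\,\tfrac{15}2t^2\sin^2\vartheta\sin^2\varphi
\le\tfrac{15}2t^2\sin^2\vartheta\sin^2\varphi .
\end{equation}
Integrating over the cap with weight $b^2\sin^2\vartheta$ gives $I_{\rm cap}\le\tfrac5{16}\alpha^6$. With $F_2(1/4)=4.74$, Eq.~\eqref{eq:cap} gives $N\le3.2\times10^{-7}$. For this $N$, the terms $j\le5$ of Eq.~\eqref{eq:minsum} sum to $0.019$ and the rest to $0.089$, which gives the bound $S<0.11$ for exterior sources.

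\paragraph{Ten spheres.}
The first surviving moments are
\begin{align}
p_2&=\int y_\perp^2(16z^4-16z^2y_\perp^2+y_\perp^4)\cos2\varphi\,\dd\mu=720,\nonumber\\
p_4&=\int y_\perp^4(10z^2-y_\perp^2)\cos4\varphi\,\dd\mu=-16,\qquad
p_6=\int y_\perp^6\cos6\varphi\,\dd\mu=660.9 .
\end{align}
The leading terms of the integrals in Eq.~\eqref{eq:A} are $k^6$ times $p_2/3072$, $p_4/7680$ and $p_6/46080$, which give $A\simeq0.45k^{10}$. With $v=\cos\vartheta$, the addition theorem gives
\begin{align}
|\bx|^7K_6={}&\tfrac{105}{256}p_2(1-v^2)(33v^4-18v^2+1)\sin2\varphi\nonumber\\
&+\tfrac{63}{64}p_4(1-v^2)^2(11v^2-1)\sin4\varphi+\tfrac{693}{256}p_6(1-v^2)^3\sin6\varphi .
\end{align}
Its largest modulus is about $1.95\times10^3$, on the equator, so $N\simeq5.3\times10^2R^{-4}$ at leading degree.

\end{document}
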